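# A continuum of solutions below the threshold for the Lane–Emden equation with Hardy potential and boundary measure data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\Delta u-\mu\delta^{-2}u=u^q$ with boundary trace $\varrho\nu$. For $q$ below the critical exponent $q^*$, it is known that there is a threshold $\varrho^*$ with at least two solutions for $\varrho<\varrho^*$, one for $\varrho=\varrho^*$, and none beyond. We treat all $q\ge q^*$, with no upper bound on $q$, and all measures with positive threshold. For every $\varrho<\varrho^*$ there is a continuum of stable classical solutions, and they approximate the minimal solution of every larger admissible datum. At the threshold the solution is unique under a Wolff-potential condition on $\nu$, and uniqueness can fail without it.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a bounded $C^2$ domain. Put $\delta=\operatorname{dist}(\cdot,\partial\Omega)$ and $L=\Delta+\mu\delta^{-2}$. We assume that $0\le\mu\le\frac14$ and that the first eigenvalue of $-L$ is positive. This includes the range $0<\mu<C_H(\Omega)$ of [N], where $C_H$ is the Hardy constant. For $q>1$ put
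$$\alpha=\frac{1+\sqrt{1-4\mu}}2,\qquad b=N-2+\alpha,\qquad q^*=\frac{N+\alpha}{b},\qquad \beta=bq-N-\alpha=b(q-1)-2 .$$
Then $b\le N-1$ and $\beta<(N-1)(q-1)$. Also, $\beta\ge0$ exactly when $q\ge q^*$.

Let $\mathcal M$ be the cone of finite nonnegative measures on $\partial\Omega$, with total mass $\|\cdot\|$. For $\nu\in\mathcal M$ consider
$$-Lu=u^q,\quad u\ge0\ \text{ in }\Omega,\qquad \operatorname{tr}u=\nu. \tag{$D_\nu$}$$
The trace is that of [GN]. For $0<\mu<C_H$ it is the normalized trace used in [N]. By [N, Theorem A] and [GN, Proposition A], $u$ solves $(D_\nu)$ if and only if $u^q\delta^\alpha\in L^1(\Omega)$ and
$$u=G[u^q]+K\nu, \tag{1.1}$$
where $G$ and $K$ are the Green and Martin operators of $-L$. For $\mu=0$ these are the usual very weak solutions.

A solution is *classical* if it lies in $C^2(\Omega)$. It is *stable* if
$$\int_\Omega\big(|\nabla\zeta|^2-\mu\delta^{-2}\zeta^2\big)\ge q\int_\Omega u^{q-1}\zeta^2\qquad\text{for all }\zeta\in C_c^\infty(\Omega).$$
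Let $\mathcal A$ be the set of $\nu\in\mathcal M$ for which $(D_\nu)$ is solvable, and let $U[\nu]$ be the minimal solution. Put
$$\varrho^*(\nu)=\sup\{\varrho\ge0:\varrho\nu\in\mathcal A\},\qquad \mathcal A^\circ=\{\nu\in\mathcal M:\varrho^*(\nu)>1\}.$$
Note that $0\in\mathcal A^\circ$. The space $C(\Omega)$ carries a complete metric for locally uniform convergence.

### Previously known results

* **The range $1<q<q^*$, $0<\mu<C_H$.** Nguyen [N, Theorem D] proved that $0<\varrho^*(\nu)<\infty$ for $\nu\neq0$, and that $(D_{\varrho\nu})$ is solvable exactly for $\varrho\le\varrho^*$. He also proved that the solution set is compact [N, Theorem E]. Bhakta, Mukherjee and Nguyen [BMN] obtained two solutions for $0<\varrho<\varrho^*$ and uniqueness at $\varrho^*$.

* **The range $q\ge q^*$.** Bidaut-Véron, Hoang, Nguyen and Véron [BHNV] showed that $\varrho^*(\nu)>0$ if and only if $\nu\le C\operatorname{Cap}^{\partial\Omega}_{1-\alpha+(1+\alpha)/q,\,q'}$; see also [GN, Theorem C]. This criterion does not address the number of solutions. Katayama [K1, K2] classified solvability and obtained multiplicity for related problems without Hardy potential on half-spaces and cones, under restrictions on the exponent and the data.

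* **The case $\mu=0$, $\nu=0$, $\Omega$ smooth.** Del Pino, Musso and Pacard [DMP] constructed solutions with prescribed boundary singularities for exponents at or slightly above the relevant critical value. Ao, Katayama and Wei [AKW] enlarged the range, for points and for submanifolds. Song and Zou [SZ] obtained infinitely many solutions with prescribed point singularities for all $\frac{N+1}{N-1}\le q<\frac{N+2}{N-2}$. For $N\ge3$, all these results need an upper bound on $q$.

### New results

For $\tau\in\mathcal M$ define
$$\mathcal W_t\tau(z)=\int_0^t\frac{\tau(B(z,s))^{q-1}}{s^\beta}\,\frac{ds}s,\qquad \omega_\tau(t)=\sup_{z\in\partial\Omega}\mathcal W_t\tau(z).$$
We say that $\tau$ satisfies **(W)** if $\omega_\tau(t)\to0$ as $t\to0$. If $q<q^*$, every measure satisfies (W). For any $q$, it holds if $\tau(B(z,s))\le Cs^\varkappa$ with $\varkappa>b-\frac2{q-1}$. In particular it holds for measures with bounded density.

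**Theorem 1.** *Let $q>1$, and let $0\ne\nu\in\mathcal M$ have $\varrho^*=\varrho^*(\nu)>0$.*

*(a) We have $\varrho^*<\infty$, and $(D_{\varrho\nu})$ is solvable exactly for $\varrho\le\varrho^*$. For $\varrho<\varrho^*$,*
$$\varrho K\nu\le U[\varrho\nu]\le\big(1-(\varrho/\varrho^*)^{q-1}\big)^{-1/(q-1)}\varrho K\nu,$$
*and $U[\varrho\nu]\uparrow U[\varrho^*\nu]$ as $\varrho\uparrow\varrho^*$.*

*(b) If $q\ge q^*$, then for every $0\le\varrho<\varrho^*$ problem $(D_{\varrho\nu})$ has continuum many positive stable classical solutions.*

*(c) If $\nu$ satisfies (W), then $(D_{\varrho^*\nu})$ has exactly one solution.*

*(d) Condition (W) cannot be dropped in (c). For every $q\ge q^*$ there is a measure $\nu$ with $\varrho^*(\nu)=1$ for which $(D_\nu)$ has two distinct stable classical solutions.*

Part (a) follows by known methods. Parts (b) and (d), and part (c) for $q\ge q^*$, are the new assertions. Part (b) is a consequence of the following density theorem.

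**Theorem 2.** *Let $q\ge q^*$ and $\nu\in\mathcal A^\circ$. Let $X_\nu$ be the closure in $C(\Omega)$ of*
$$\{U[\lambda]:\lambda\in\mathcal A^\circ,\ \lambda\ge\nu\}.$$
*All elements of $X_\nu$ are stable classical solutions of $-Lu=u^q$. Those with trace exactly $\nu$ form a dense $G_\delta$ subset of $X_\nu$, which has the cardinality of the continuum.*

**Corollary 3.** *Let $q\ge q^*$ and $\nu\in\mathcal A^\circ$. For $\lambda\in\mathcal M$, some solution of $(D_\lambda)$ is an $L^1_{\rm loc}$ limit of solutions of $(D_\nu)$ if and only if $\lambda\in\mathcal A$ and $\lambda\ge\nu$.*

Thus the compactness theorem [N, Theorem E] fails for every $q\ge q^*$, and the trace can jump to any larger admissible measure.

For $\mu=0$ and $\nu=0$, Theorem 2 gives a continuum of positive stable very weak solutions for every $q\ge\frac{N+1}{N-1}$, in every bounded $C^2$ domain. Unlike [DMP, AKW, SZ], we do not prescribe their singular sets.

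### Method

We replace the excess datum $\lambda-\nu$ by many small, highly concentrated pieces. When $q\ge q^*$, the widths can be chosen so that the nonlinearity produces a fixed fraction of the far field of each piece. A fixed fraction of the excess mass can then be removed while the solution barely changes on compact sets. Iteration and Baire's theorem remove all of it.

The category argument is modelled on its use in convex integration, as in [DS]. The concave truncation in Lemma 4 comes from [BC] and [N]. Lemma 6 is in the spirit of [KV], and Theorem 1(c) is an analogue of Martel's theorem [M].

## 2. Linear facts and minimal solutions

Constants $c,C$ depend only on $\Omega,\mu,q$, a fixed point $x_0\in\Omega$, and fixed auxiliary exponents, unless otherwise indicated. Put $\Omega_t=\{x\in\Omega:\delta(x)<t\}$ and $d_0=2\operatorname{diam}\Omega$.

We use two known facts; see [GN, (2.3), (2.4), Propositions 2.5–2.7 and 2.10] and the references there. For $\mu=0$ they are classical.

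**(F1)** The Martin kernel is continuous on $\Omega\times\partial\Omega$ and is normalized by $K(x_0,\cdot)=1$. Moreover,
$$G(x,y)\asymp\min\Big\{|x-y|^{2-N},\frac{\delta(x)^\alpha\delta(y)^\alpha}{|x-y|^{b+\alpha}}\Big\},\qquad K(x,z)\asymp\frac{\delta(x)^\alpha}{|x-z|^{b+\alpha}}.$$

**(F2)** Every nonnegative $L$-superharmonic function has the form $u=G[-Lu]+K\lambda$ for a unique $\lambda\in\mathcal M$, and $\lambda=\operatorname{tr}u$.

Applying (F2) to $u-K\nu$ shows that, for such $u$,
$$u\ge K\nu\ \Longrightarrow\ \operatorname{tr}u\ge\nu. \tag{2.1}$$
From (F1) we get $K\nu(x_0)=\|\nu\|$, $K\nu\ge c\|\nu\|\delta^\alpha$, $K(x,z)\le C|x-z|^{-b}$, and
$$c\,\delta(x)^\alpha\delta(y)^\alpha\le G(x,y)\le C\delta(x)^\alpha|x-y|^{-b}. \tag{2.2}$$
For the upper bound, use the first term of the minimum if $|x-y|\le\delta(x)$. Otherwise use the second term and $\delta(y)\le2|x-y|$.

By interior elliptic regularity, locally bounded solutions of $-Lu=u^q$ are classical. Locally uniformly bounded families of them are precompact in $C(\Omega)$, and the limits are solutions.

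For any $\nu\in\mathcal M$ define $U[\nu]$, with values in $[0,\infty]$, as the increasing limit of
$$u_0=K\nu,\qquad u_{n+1}=K\nu+G[u_n^q]. \tag{2.3}$$
It satisfies (1.1). It lies below every *supersolution for $\nu$*, meaning every measurable $v\ge0$ with $v\ge K\nu+G[v^q]$. If $U[\nu]$ is finite at one point, then $U[\nu]^q\delta^\alpha\in L^1$ by (2.2). Hence $\nu\in\mathcal A$ if and only if $U[\nu]\not\equiv\infty$.

**Lemma 4.** *Let $q>1$.*

1. *The map $U$ is nondecreasing, convex and superadditive, and $\nu_n\uparrow\nu$ implies $U[\nu_n]\uparrow U[\nu]$. In particular, $\mathcal A$ and $\mathcal A^\circ$ are convex, and each contains all measures in $\mathcal M$ below any of its elements.*
2. *The set $\mathcal A$ is bounded and weakly closed.*
3. *If $T>1$ and $T\lambda\in\mathcal A$, then $U[\lambda]\le(1-T^{1-q})^{-1/(q-1)}K\lambda$.*
4. *Let $\lambda\in\mathcal A^\circ$. Then $U[\lambda]$ is classical and stable. If $\lambda_n\uparrow\lambda$, then $U[\lambda_n]\to U[\lambda]$ in $C(\Omega)$. If $\varrho^*(\tau)>0$, then $\lambda+s\tau\in\mathcal A^\circ$ for small $s>0$, and $U[\lambda+s\tau]\to U[\lambda]$ in $C(\Omega)$ as $s\downarrow0$.*

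*Proof.* (1) Each property holds for the iterates (2.3) by induction, and passes to their supremum.

(2) Let $\nu\in\mathcal A$ and $I=\int U[\nu]^q\delta^\alpha<\infty$. By (1.1) and (2.2), $U[\nu]\ge c(I+\|\nu\|)\delta^\alpha$. Hence $I\ge c(I+\|\nu\|)^q$, and so $I+\|\nu\|\le C$.

If $\nu_j\in\mathcal A$ converge weakly to $\nu$, Fatou's lemma shows that $v=\liminf U[\nu_j]$ is a supersolution for $\nu$ with $\int v^q\delta^\alpha\le C$. Thus $\nu\in\mathcal A$.

(3) We may assume $\lambda\ne0$. Let $H=TK\lambda$, and let $u_n$ be the iterates for $T\lambda$. They are $C^2$ by induction. The function
$$\Phi(s)=(s^{1-q}+T^{q-1}-1)^{-1/(q-1)}$$
satisfies $\Phi(1)=1/T$ and $\Phi'(s)=(\Phi(s)/s)^q$. Since $\Phi(s)/s$ decreases, $\Phi$ is increasing and concave.

Put $v_n=H\Phi(u_n/H)\ge K\lambda$. The identity $L(Hf)=H^{-1}\operatorname{div}(H^2\nabla f)$ and concavity give $-Lv_{n+1}\ge\Phi'(u_{n+1}/H)u_n^q$. By (F2) and (2.1),
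$$v_{n+1}\ge K\lambda+G[\Phi'(u_{n+1}/H)u_n^q].$$
Let $v=\lim v_n$. The function inside $G$ tends to $v^q$ almost everywhere, so $v$ is a supersolution for $\lambda$ by Fatou's lemma. Hence $U[\lambda]\le v\le\Phi(\infty)H$, which is the claim.

(4) By (3), $U[\lambda]$ is locally bounded, hence classical. Stability is clear for $\lambda=0$. Otherwise take $T>1$ with $T\lambda\in\mathcal A^\circ$. Then $\psi=U[T\lambda]-U[\lambda]$ is positive and satisfies $-L\psi\ge qU[\lambda]^{q-1}\psi$. Testing with $\zeta^2/\psi$ gives stability.

The assertion about $\lambda_n$ follows from (1) and Dini's theorem.

Finally, multiply $\tau$ by a constant so that $\tau\in\mathcal A$, and take $T>1$ with $T\lambda\in\mathcal A$. By convexity, $\lambda+s\tau=T^{-1}(T\lambda)+s\tau\in\mathcal A^\circ$ whenever $T^{-1}+s<1$. Fix one such value $s_1>0$. For $s<s_1$,
$$0\le U[\lambda+s\tau]-U[\lambda]\le (s/s_1)\,U[\lambda+s_1\tau].\qquad\square$$

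Lemma 4(1)–(3) proves **Theorem 1(a)**.

## 3. Kernel estimates

Let $S$ be surface measure on $\partial\Omega$. For $z\in\partial\Omega$ and $0<r\le d_0/2$, let $\pi_{z,r}$ be the restriction of $S$ to $B(z,r)$, normalized to have mass one. Put $k_{z,r}=K\pi_{z,r}$.

Since $|x-z|^{-b-\alpha}\le C\int_{|x-z|}^{d_0}s^{-b-\alpha}\,ds/s$, (F1) gives
$$K\tau(x)\le C\int_{\delta(x)}^{d_0}\Big(\frac{\delta(x)}s\Big)^{\alpha}\frac{\tau(B(x,s))}{s^b}\frac{ds}s\le C\sup_{0<s\le d_0}\frac{\tau(B(x,s))}{s^b}. \tag{3.1}$$
Moreover,
$$c\,\delta(x)^\alpha(r+|x-z|)^{-b-\alpha}\le k_{z,r}(x)\le C(r+|x-z|)^{-b}. \tag{3.2}$$
The lower bound, and the upper bound for $|x-z|\ge2r$, are immediate from (F1). In the remaining case use (3.1) and
$$\pi_{z,r}(B(x,s))\le C\min\{1,s/r\}^{N-1}\le C(s/r)^b.$$

For $p>0$ put
$$A_p(r)=\int_r^{d_0}s^{N+\alpha-bp}\,\frac{ds}s .$$

**Lemma 5.** *Let $z\in\partial\Omega$ and $0<\theta<1/N$. Let $f\ge0$ satisfy $\int_{\Omega\cap B(z,s)}f\le\Lambda s^N$ for all $s\le d_0$. Then, for $s\le d_0$ and $r\le d_0/2$,*
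$$G[f^\theta\mathbf 1_{B(z,s)}](x)\le C\Lambda^\theta s^{N+\alpha}\,\delta(x)^\alpha(s+|x-z|)^{-b-\alpha}, \tag{3.3}$$
$$G[f^\theta k_{z,r}^p]\le C\Lambda^\theta A_p(r)\,k_{z,r}. \tag{3.4}$$

*Proof.* Suppose $|x-z|\ge2s$. Then $G(x,y)\le C\delta(x)^\alpha s^\alpha|x-z|^{-b-\alpha}$ for $y\in\Omega\cap B(z,s)$. Hölder's inequality gives $\int_{\Omega\cap B(z,s)}f^\theta\le C\Lambda^\theta s^N$, and (3.3) follows.

Suppose $|x-z|<2s$. Since $b/(1-\theta)<N$, (2.2) and Hölder's inequality bound the left side of (3.3) by
$$C\delta(x)^\alpha(\Lambda s^N)^\theta\Big(\int_{B(x,3s)}|x-y|^{-b/(1-\theta)}dy\Big)^{1-\theta}\le C\Lambda^\theta\delta(x)^\alpha s^{N-b}.$$
This proves (3.3).

By (3.2), $k_{z,r}^p\le C\int_r^{d_0}s^{-bp}\mathbf 1_{B(z,s)}\,ds/s$. For $s\ge r$, the right side of (3.3) is at most $C\Lambda^\theta s^{N+\alpha}k_{z,r}(x)$. Integrating in $s$ gives (3.4). $\square$

**Lemma 6.** *There is $s_0=s_0(\Omega)>0$ such that, for all $\tau\in\mathcal M$ and $\ell,t\in(0,d_0]$,*
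$$\int_\Omega(K\tau)^q\delta^\alpha\ge c\int\mathcal W_{s_0}\tau\,d\tau, \tag{3.5}$$
$$G[(K\tau)^q\mathbf 1_{\Omega_t}]\le\big(C\omega_\tau(\ell)+C_\ell\, t^\alpha\|\tau\|^{q-1}\big)K\tau. \tag{3.6}$$

*Proof.* Let $Q(z,s)=\{y\in\Omega\cap B(z,s):\delta(y)>s/4\}$. The interior ball condition gives $|Q(z,s)|\ge cs^N$ for $s\le s_0$. A point $y$ lies in $Q(z,s)$ only if $\delta(y)<s<4\delta(y)$, so $\int_0^{s_0}\mathbf 1_{Q(z,s)}\,ds/s\le\log4$.

On $Q(z,s)$ we have $K(\cdot,z)\ge cs^{-b}$ and $K\tau\ge cs^{-b}\tau(B(z,s))$. Therefore
$$\int_\Omega K(y,z)\,K\tau(y)^{q-1}\delta(y)^\alpha\,dy\ge c\,\mathcal W_{s_0}\tau(z).$$
Integration against $d\tau(z)$ gives (3.5).

For (3.6), apply Jensen's inequality in (3.1) to the measure $(\delta/s)^\alpha ds/s$, whose mass is at most $1/\alpha$. Also use
$$\tau(B(y,s))^q\le\int\mathbf 1_{B(z,s)}(y)\,\tau(B(z,2s))^{q-1}d\tau(z).$$
This yields
$$(K\tau)^q\mathbf 1_{\Omega_t}\le C\int\!\!\int_0^{d_0}\min\{1,t/s\}^\alpha\,\frac{\tau(B(z,2s))^{q-1}}{s^{bq}}\,\mathbf 1_{B(z,s)}\,\frac{ds}s\,d\tau(z).$$
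By (3.3) with $f=1$, $G[\mathbf 1_{B(z,s)}]\le Cs^{N+\alpha}K(\cdot,z)$. Apply $G$ and split the inner integral at $s=\ell/2$ to obtain (3.6). $\square$

If $\tau$ satisfies (W), then (3.6) with $t=d_0$ gives $G[(K\tau)^q]\le C_\tau K\tau$. So $2sK\tau$ is a supersolution for $s\tau$ when $s$ is small, and $\varrho^*(\tau)>0$. In particular, $\varrho^*(S)>0$.

## 4. A gluing lemma

Fix $\varepsilon_0=2^{-q-3}$. The next lemma lets us replace one part $\sigma$ of the datum while keeping an arbitrary part $\nu$ unchanged.

**Lemma 7.** *Let $\nu,\sigma\in\mathcal M$ with $\sigma\neq0$ and $\lambda=\nu+\sigma\in\mathcal A^\circ$. Let $0\ne\sigma_j\in\mathcal M$, let $g_j,R_j\ge0$ be measurable functions, and put*
$$W_j=K\sigma_j+G[g_j],\qquad e_j=R_j^q+\min\{(K\lambda)^q,g_j\}.$$
*Assume the following.*

* *(G1) $G[g_j]\le\varepsilon_0K\sigma_j$, $\ W_j\le U[\sigma_j]$, and $W_j\le g_j^{1/q}+R_j$.*
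* *(G2) $W_j\to K\sigma$ locally uniformly.*
* *(G3) $\displaystyle\lim_{t\to0}\limsup_{j\to\infty}\ \sup_\Omega\frac{G[e_j\mathbf 1_{\Omega_t}]}{K\sigma_j}=0$.*

*Then $\nu+\sigma_j\in\mathcal A^\circ$ for large $j$. Moreover, $U[\nu'+\sigma_j]\to U[\nu'+\sigma]$ in $C(\Omega)$ for every $\nu'\in\mathcal M$ with $\nu'\le\nu$.*

*Proof.* The hypotheses persist when $\nu$ is decreased, so it suffices to treat $\nu'=\nu$.

Take any $T>1$ with $T\lambda\in\mathcal A^\circ$, and put $v=U[T\lambda]/T$. By (1.1) and Lemma 4(3),
$$v=K\lambda+T^{q-1}G[v^q],\qquad v\le C_{T,\lambda}K\lambda .$$
Choose $\eta\in(0,1)$ with $(1+2\eta)^{q+1}\le T^{q-1}$, and set
$$\bar u_j=(1+\eta)(K\nu+W_j)+T^{q-1}G[v^q].$$
By (G1), $\bar u_j\le(1+\eta)(v+g_j^{1/q}+R_j)$. For $x,y,z\ge0$ we have the elementary inequality
$$(x+y+z)^q\le(1+\eta)\max\{x,y\}^q+C_\eta\big(\min\{x,y\}^q+z^q\big).$$
Hence, with $C_1$ independent of $j$,
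$$\bar u_j^q\le(1+\eta)^{q+1}(v^q+g_j)+C_1e_j\quad\text{in }\Omega. \tag{4.1}$$

By (G3), fix $t$ such that $C_1G[e_j\mathbf 1_{\Omega_t}]\le\frac\eta2K\sigma_j$ for large $j$. On the compact set $\Omega\setminus\Omega_t$, the function $v$ has a positive lower bound. So (G2) gives $\bar u_j\le(1+2\eta)v$ there for large $j$. Using this bound outside $\Omega_t$ and (4.1) inside, we get
$$\bar u_j^q\le T^{q-1}v^q+(1+\eta)^{q+1}g_j+C_1e_j\mathbf 1_{\Omega_t}\quad\text{in }\Omega.$$
Since $(1+\eta)^{q+1}\le1+2^{q+1}\eta$, (G1) gives $(1+\eta)^{q+1}G[g_j]\le G[g_j]+\frac\eta4K\sigma_j$. Therefore
$$\bar u_j-G[\bar u_j^q]\ge(1+\eta)K\nu+\big(1+\tfrac\eta4\big)K\sigma_j .$$
Thus $\bar u_j$ is a supersolution for $(1+\frac\eta4)(\nu+\sigma_j)$. It follows that, for large $j$, $\nu+\sigma_j\in\mathcal A^\circ$ and $U[\nu+\sigma_j]\le\bar u_j$.

In the other direction, superadditivity and (G1) give $U[\nu+\sigma_j]\ge K\nu+W_j$.

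The functions $U[\nu+\sigma_j]$, for $j$ large, are therefore locally uniformly bounded. Any subsequential limit $u$ solves $-Lu=u^q$ and satisfies
$$K\lambda\le u\le(1+\eta)v\le T^{q-2}U[T\lambda].$$
By (F2) and (2.1), $u$ is a supersolution for $\lambda$, so $u\ge U[\lambda]$. The upper bound holds for every $T>1$ close to $1$. Letting $T\downarrow1$ and using Lemma 4(4) gives $u\le U[\lambda]$. Hence the whole sequence converges to $U[\lambda]$. $\square$

## 5. Removing boundary mass

Throughout this section $q\ge q^*$, so $\beta\ge0$. Then $A_q(r)=\int_r^{d_0}s^{-\beta}ds/s$ increases to $\infty$ as $r\downarrow0$.

By (3.4) with $f=1$, $G[k_{z,r}^q]\le C_0A_q(r)k_{z,r}$. Fix $\kappa=2^{-q}\varepsilon_0/C_0$. For small $m>0$ define $r=r(m)$ by
$$m^{q-1}A_q(r)=\kappa. \tag{5.1}$$
Then $r(m)\to0$ as $m\to0$. Solving (5.1) for arbitrarily small $m$ is the step that requires $q\ge q^*$.

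**Lemma 8 (one concentrated piece).** *There are $\gamma\in(0,1)$ and $m_0>0$ with the following property. For $z\in\partial\Omega$ and $0<m\le m_0$, write $\pi=\pi_{z,r(m)}$ and $k=K\pi$. There is a number $a\in[m/2,(1-\gamma)m]$ such that $w=w_{z,m}=U[a\pi]$ satisfies:*

1. *$w\le2ak$ and $G[w^q]\le\varepsilon_0ak$.*
2. *As $m\to0$, $w_{z,m}/m-K(\cdot,z)\to0$ locally uniformly in $\Omega$, uniformly in $z$.*
3. *If $\lambda\in\mathcal M$ satisfies $\lambda(B(z,s))\le\Lambda s^{N-1}$ for all $s>0$, then*
$$G[\min\{K\lambda,w\}^q]\le\epsilon_\Lambda(m)\,ak,$$
*where $\epsilon_\Lambda(m)$ does not depend on $z$ or $\lambda$, and tends to $0$ as $m\to0$.*

*Proof.* For $0\le a\le m$, (5.1) gives $G[(2ak)^q]\le\varepsilon_0ak$. Thus $2ak$ is a supersolution for $a\pi$, and (1) holds for all such $a$.

The function $a\mapsto U[a\pi](x_0)$ takes values in $[a,2a]$. It is convex and left continuous, hence continuous on $[0,m]$. So we can choose $a\in[m/2,m]$ with $w(x_0)=m$.

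Choose $m_0$ so that $r=r(m)\le s_0/4$ for $m\le m_0$. By (2.2) and (3.5),
$$m-a=G[w^q](x_0)\ge c\,a^q\int_\Omega k^q\delta^\alpha\ge c\,m^q\int_{2r}^{s_0}s^{-\beta}\frac{ds}s\ge c\,m^qA_q(r)=c\kappa m .$$
This gives $\gamma$.

(2) Take any sequences $m_n\to0$ and $z_n\to z$, and put $H_n=w_{z_n,m_n}/m_n$. Then $0\le H_n\le2k_{z_n,r(m_n)}$, and the right side tends to $2K(\cdot,z)$ locally uniformly. Consequently $-LH_n=m_n^{q-1}H_n^q\to0$ locally uniformly.

By interior estimates, $(H_n)$ is precompact in $C(\Omega)$. Any limit $H$ is $L$-harmonic, with $0\le H\le2K(\cdot,z)$ and $H(x_0)=1$. By (F2) and (2.1), the representing measure of $H$ is carried by $\{z\}$ and has mass one. So $H=K(\cdot,z)$. Compactness of $\partial\Omega$ and continuity of $K$ now give (2).

(3) We first show that
$$\int_{\Omega\cap B(z,s)}K\lambda\le C\Lambda s^N\qquad(s\le d_0). \tag{5.2}$$
Write $\lambda=\lambda_1+\lambda_2$, where $\lambda_1$ is the restriction to $B(z,2s)$. Since $K(x,\xi)\le C|x-\xi|^{-b}$, the contribution of $\lambda_1$ is at most $C\Lambda s^{N-1}s^{N-b}\le C\Lambda s^N$.

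For $x\in\Omega\cap B(z,s)$, the quantity $\lambda_2(B(x,t))$ vanishes if $t\le s$, and is at most $\Lambda(2t)^{N-1}$ if $t>s$. Hence $K\lambda_2(x)\le C\Lambda$ by (3.1). This proves (5.2).

Fix $0<\theta<\min\{1/N,q-1\}$, and require also $b\theta<\beta$ if $\beta>0$. We have $\min\{K\lambda,w\}^q\le(K\lambda)^\theta(2ak)^{q-\theta}$. By (3.4) and (5.2), the estimate in (3) holds with
$$\epsilon_\Lambda(m)=C\Lambda^\theta m^{q-1-\theta}\int_r^{d_0}s^{b\theta-\beta}\,\frac{ds}s .$$
If $\beta=0$, the integral is bounded, so $\epsilon_\Lambda(m)\to0$. If $\beta>0$, then (5.1) gives $m^{q-1}\asymp r^\beta$, that is, $m\asymp r^{b-2/(q-1)}$. In that case
$$\epsilon_\Lambda(m)\le C\Lambda^\theta(r^b/m)^\theta\le C\Lambda^\theta r^{2\theta/(q-1)}\to0.\qquad\square$$

**Proposition 9.** *Let $\nu,\sigma\in\mathcal M$ with $\nu+\sigma\in\mathcal A^\circ$. Let $\mathcal F\subset\mathcal M$ be a finite set of measures $\le\nu$. Then there are $\sigma_j\in\mathcal M$ such that*
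$$\nu+\sigma_j\in\mathcal A^\circ,\qquad\|\sigma_j\|\to0,\qquad U[\nu'+\sigma_j]\to U[\nu'+\sigma]\ \text{ in }C(\Omega)\ \text{ for all }\nu'\in\mathcal F.$$

*Proof.* On $\Sigma=\{\sigma\in\mathcal M:\nu+\sigma\in\mathcal A^\circ\}$ consider the pseudometric
$$\mathsf d(\sigma,\sigma')=\sum_{\nu'\in\mathcal F}\operatorname{dist}_{C(\Omega)}\big(U[\nu'+\sigma],U[\nu'+\sigma']\big).$$
It suffices to prove the following claim, with $\gamma$ from Lemma 8.

> Every $\sigma\in\Sigma$ is a $\mathsf d$-limit of elements of $\Sigma$ of mass at most $(1-\gamma)\|\sigma\|$.

Indeed, apply the claim $j$ times in succession, each time with error less than $j^{-2}$. This gives $\sigma_j\in\Sigma$ with $\mathsf d(\sigma,\sigma_j)<1/j$ and $\|\sigma_j\|\le(1-\gamma)^j\|\sigma\|$.

To prove the claim we may assume $\sigma\ne0$. We may also replace $\sigma$ by $\mathsf d$-approximations in $\Sigma$ of no larger mass. Steps 1–3 make three such reductions.

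*Step 1: we may assume that $\sigma$ satisfies (W).* Since $\sigma\in\mathcal A$, we have $(K\sigma)^q\delta^\alpha\in L^1$. By (3.5), $\mathcal W_t\sigma\to0$ $\sigma$-almost everywhere as $t\to0$. Egorov's theorem gives increasing compact sets $E_n$ on which the convergence is uniform, with $\tau_n:=\sigma|_{E_n}\uparrow\sigma$.

Let $z\in\partial\Omega$, and let $z'$ be a nearest point of $E_n$. If $B(z,s)$ meets $E_n$, then $B(z,s)\subset B(z',2s)$. Hence $\omega_{\tau_n}(t)\le2^\beta\sup_{E_n}\mathcal W_{2t}\sigma$, so $\tau_n$ satisfies (W). By Lemma 4(4), $\mathsf d(\tau_n,\sigma)\to0$.

*Step 2: we may assume that $\sigma$ has bounded density.* Let $\sigma$ satisfy (W), and put $\sigma^\epsilon=\int\pi_{\xi,\epsilon}\,d\sigma(\xi)$. This measure has bounded density with respect to $S$ and the same mass as $\sigma$. Also $K\sigma^\epsilon\to K\sigma$ in $C(\Omega)$ as $\epsilon\to0$. Moreover,
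$$\sigma^\epsilon(B(z,s))\le\begin{cases}\sigma(B(z,2s)),&s\ge\epsilon,\\ C(s/\epsilon)^{N-1}\sigma(B(z,2\epsilon)),&s<\epsilon.\end{cases}$$
Because $(N-1)(q-1)>\beta$,
$$\mathcal W_\epsilon\sigma^\epsilon(z)\le C\epsilon^{-\beta}\sigma(B(z,2\epsilon))^{q-1}\le C\,\mathcal W_{4\epsilon}\sigma(z).$$
Together with the bound for $s\ge\epsilon$, this gives $\omega_{\sigma^\epsilon}(\ell)\le C\omega_\sigma(4\ell)$ for $\epsilon\le\ell$.

Apply Lemma 7 with $\sigma_j=\sigma^{1/j}$, $g_j=0$ and $R_j=K\sigma_j$. Conditions (G1) and (G2) are clear. Condition (G3) follows from (3.6), letting first $j\to\infty$, then $t\to0$, then $\ell\to0$. Hence $\sigma_j\in\Sigma$ for large $j$, and $\mathsf d(\sigma_j,\sigma)\to0$.

*Step 3: restriction to good points.* Let $\sigma$ have bounded density. The sets
$$E_n'=\{z\in\partial\Omega:(\nu+\sigma)(B(z,s))\le ns^{N-1}\text{ for all }s>0\}$$
are compact and increasing. By the weak-type maximal inequality, their union has full $S$-measure. Thus $\sigma|_{E'_n}\uparrow\sigma$, and Lemma 4(4) applies.

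We may therefore assume that $\sigma\neq0$ is carried by a compact set $F$ and that, with $\lambda=\nu+\sigma$ and some $\Lambda<\infty$,
$$\sigma\le\Lambda S,\qquad\lambda(B(z,s))\le\Lambda s^{N-1}\quad(z\in F,\ s>0). \tag{5.3}$$

*Step 4: concentration.* For small $h>0$, take a maximal set $\{z_i\}\subset F$ with mutual distances at least $h$. Partition $F$ into Borel sets $F_i\subset B(z_i,h)$. Put $m_i=\sigma(F_i)\le C\Lambda h^{N-1}$, and discard the indices with $m_i=0$.

Let $r_i,\pi_i,k_i,a_i,w_i$ be given by Lemma 8 for $(z_i,m_i)$. We have
$$m_i^{q-1}A_q(h/4)\le C_\Lambda h^{(N-1)(q-1)-\beta}\log(4d_0/h)\to0 .$$
So (5.1) implies $r_i<h/4$ for all $i$ when $h$ is small. Define
$$\sigma_h=\sum_ia_i\pi_i,\qquad g_h=\sum_iw_i^q,\qquad W_h=\sum_iw_i=K\sigma_h+G[g_h].$$
Then
$$\tfrac12\|\sigma\|\le\|\sigma_h\|\le(1-\gamma)\|\sigma\|. \tag{5.4}$$
We check the hypotheses of Lemma 7 as $h\to0$.

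*(G1).* Lemma 8(1) gives $G[g_h]\le\varepsilon_0K\sigma_h$, and superadditivity gives $W_h\le U[\sigma_h]$.

Fix $x\in\Omega$. At most one index has $|x-z_i|<h/2$, and that term is at most $g_h(x)^{1/q}$. Let $\tau$ be the sum of $a_i\pi_i$ over the other indices. If $s\le h/4$, then $\tau(B(x,s))=0$. If $s>h/4$ and $B(x,s)$ meets $B(z_i,r_i)$, then $F_i\subset B(x,6s)$. Thus, for all $s$,
$$\tau(B(x,s))\le\sigma(B(x,6s))\le C\Lambda s^{N-1}.$$
By Lemma 8(1) and (3.1), the other terms add up to at most $2K\tau(x)\le C\Lambda$. Hence $W_h\le g_h^{1/q}+R$ with the constant $R=C\Lambda$.

*(G2).* We have $\sum m_i=\|\sigma\|$ and $\max m_i\to0$. By Lemma 8(2), $W_h-\sum m_iK(\cdot,z_i)\to0$ locally uniformly. By continuity of the kernel, $\sum m_iK(\cdot,z_i)\to K\sigma$ locally uniformly.

*(G3).* We have $e_h\le R^q+\sum_i\min\{K\lambda,w_i\}^q$. By (2.2), $G[\mathbf 1_{\Omega_t}]\le C|\Omega_t|^{1-b/N}\delta^\alpha$. By (5.4), $K\sigma_h\ge c\|\sigma\|\delta^\alpha$. Using also Lemma 8(3) and (5.3), we get
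$$\frac{G[e_h\mathbf 1_{\Omega_t}]}{K\sigma_h}\le\frac{CR^q}{\|\sigma\|}|\Omega_t|^{1-b/N}+\max_i\epsilon_\Lambda(m_i).$$
The right side tends to $0$ as $h\to0$ and then $t\to0$.

Lemma 7, applied along a sequence $h\to0$, gives $\sigma_h\in\Sigma$ eventually and $\mathsf d(\sigma_h,\sigma)\to0$. With (5.4), this proves the claim. $\square$

## 6. Proofs of the main results

For a classical solution $u\ge0$ of $-Lu=u^q$, (F2) gives
$$\|\operatorname{tr}u\|=u(x_0)-G[u^q](x_0).$$
By Fatou's lemma, the map $u\mapsto\|\operatorname{tr}u\|$ is therefore **upper semicontinuous** on the set of such solutions, in the topology of $C(\Omega)$.

### Proof of Theorem 2 and Theorem 1(b)

The space $X_\nu$ is complete and separable. The equation, the stability inequality and the bound $u\ge K\nu$ all pass to locally uniform limits. So every $u\in X_\nu$ is a stable classical solution, and $\operatorname{tr}u\ge\nu$ by (2.1). The elements with trace $\nu$ are thus exactly those of $\bigcap_nO_n$, where
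$$O_n=\{u\in X_\nu:\|\operatorname{tr}u\|<\|\nu\|+1/n\}.$$
Each $O_n$ is open by upper semicontinuity. It is dense by Proposition 9 with $\mathcal F=\{\nu\}$. By Baire's theorem, $\bigcap_nO_n$ is a dense $G_\delta$ set.

By Lemma 4(4), each $U[\lambda]$ with $\nu\le\lambda\in\mathcal A^\circ$ is the limit, as $s\downarrow0$, of the functions $U[\lambda+sS]\in X_\nu$. These differ from $U[\lambda]$, since their traces differ. Hence $X_\nu$ has no isolated points.

A dense $G_\delta$ subset of a nonempty perfect Polish space has the cardinality of the continuum. This proves Theorem 2.

Every nonzero solution is positive by (1.1) and (2.2). Applying Theorem 2 to $\varrho\nu\in\mathcal A^\circ$ gives Theorem 1(b). $\square$

### Proof of Corollary 3

An $L^1_{\rm loc}$ limit $u$ of solutions of $(D_\nu)$ satisfies $u\ge K\nu$. If it solves $(D_\lambda)$, then $\lambda\in\mathcal A$, and $\lambda\ge\nu$ by (2.1).

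Conversely, let $\nu\le\lambda\in\mathcal A$, and choose $T>1$ with $T\nu\in\mathcal A$. For $0\le s<1$ put
$$\lambda_s=(1-s)\nu+s\lambda=\tfrac{1-s}T(T\nu)+s\lambda .$$
The last two coefficients sum to less than $1$, so $\lambda_s\in\mathcal A^\circ$. By Theorem 2, $U[\lambda_s]$ is a locally uniform limit of solutions of $(D_\nu)$. As $s\uparrow1$, $U[\lambda_s]\uparrow U[\lambda]$, and so the convergence holds in $L^1_{\rm loc}$. A diagonal sequence finishes the proof. $\square$

### Proof of Theorem 1(c)

Rescale $\nu$ so that $\varrho^*=1$, and put $H=K\nu$. A solution exists by part (a). Suppose that $u_1,u_2$ are solutions that differ on a set of positive measure, and let $v=(u_1+u_2)/2$. By strict convexity and (2.2),
$$v=H+G[v^q]+\psi,\qquad\psi=G\big[\tfrac12(u_1^q+u_2^q)-v^q\big]\ge c_1\delta^\alpha$$
for some $c_1>0$.

By (W) and (3.6), fix $t$ with $3^qG[H^q\mathbf 1_{\Omega_t}]\le H$. Then fix $\epsilon\in(0,1)$ with $3\epsilon H\le(1-\epsilon)\psi$ on $\Omega\setminus\Omega_t$. Put
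$$\bar u=(1-\epsilon)\big(H+G[v^q]\big)+3\epsilon H .$$
Outside $\Omega_t$ we have $\bar u\le(1-\epsilon)v$. Throughout $\Omega$ we have $\bar u\le(1-\epsilon)v+\epsilon(3H)$. By convexity,
$$\bar u^q\le(1-\epsilon)v^q+\epsilon\,3^qH^q\mathbf 1_{\Omega_t}.$$
Hence $\bar u-G[\bar u^q]\ge(1+\epsilon)H$. This gives $(1+\epsilon)\nu\in\mathcal A$, which contradicts $\varrho^*=1$. $\square$

### Proof of Theorem 1(d)

Give $\mathcal M$ the total variation metric. Let $Y$ be the closure in $\mathcal M\times C(\Omega)^2$ of
$$Y_0=\{(\nu,U[\nu],U[\lambda]):0\le\nu\le\lambda\in\mathcal A^\circ\}.$$
It is a complete metric space. For $(\nu,u,v)\in Y$, both $u$ and $v$ are stable classical solutions with trace at least $\nu$. Consider the subsets of $Y$
$$O_n=\big\{\max\{\|\operatorname{tr}u\|,\|\operatorname{tr}v\|\}<\|\nu\|+\tfrac1n\big\},\qquad P_n=\big\{(1+\tfrac1n)\nu\notin\mathcal A\big\}.$$
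Each $O_n$ is open by upper semicontinuity, and dense by Proposition 9 with $\mathcal F=\{\nu\}$. Each $P_n$ is open by Lemma 4(2).

We show that $P_n$ is dense. Take $(\nu,U[\nu],U[\lambda])\in Y_0$, and let $\tau=sS$ with $s>0$ small. By Lemma 4(4), $\lambda+\tau\in\mathcal A^\circ$, and $U[\nu+\tau]$ and $U[\lambda+\tau]$ are as close as we wish to $U[\nu]$ and $U[\lambda]$.

Apply Proposition 9 to the pair $(\lambda,\tau)$ with $\mathcal F=\{0,\nu,\lambda\}$. We obtain measures $\tau_j$ with $\|\tau_j\|\to0$ and $U[\tau_j](x_0)\to U[\tau](x_0)>0$, such that
$$Y_0\ni(\nu+\tau_j,U[\nu+\tau_j],U[\lambda+\tau_j])\longrightarrow(\nu,U[\nu+\tau],U[\lambda+\tau]).$$
If $(1+\frac1n)\tau_j\in\mathcal A$ along a subsequence, Lemma 4(3) would give $U[\tau_j](x_0)\le C_n\|\tau_j\|\to0$, a contradiction. So for large $j$ we have $(1+\frac1n)\tau_j\notin\mathcal A$, and hence $(1+\frac1n)(\nu+\tau_j)\notin\mathcal A$. The triples above then lie in $P_n$, which proves density.

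The open set $\{u\ne v\}\subset Y$ contains $(0,0,U[sS])$ for small $s>0$. By Baire's theorem it contains a point $(\nu,u,v)$ of $\bigcap_n(O_n\cap P_n)$. Then $u$ and $v$ are distinct stable classical solutions of $(D_\nu)$. In particular $\nu\in\mathcal A$, and membership in every $P_n$ gives $\varrho^*(\nu)=1$. $\square$

## References

[AKW] W. Ao, S. Katayama, J. Wei, *Boundary singularities for the Lane–Emden equation*, arXiv:2611.09221.

[BC] H. Brezis, X. Cabré, *Some simple nonlinear PDE's without solutions*, Boll. Unione Mat. Ital. (1998).

[BHNV] M.-F. Bidaut-Véron, G. Hoang, Q.-H. Nguyen, L. Véron, *An elliptic semilinear equation with source term and boundary measure data: the supercritical case*, J. Funct. Anal. (2015); arXiv:1412.5044.

[BMN] M. Bhakta, D. Mukherjee, P.-T. Nguyen, *Multiplicity and uniqueness for Lane–Emden equations and systems with Hardy potential and measure data*, J. Differential Equations (2021).

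[DMP] M. del Pino, M. Musso, F. Pacard, *Boundary singularities for weak solutions of semilinear elliptic problems*, J. Funct. Anal. (2007); arXiv:math/0702247.

[DS] C. De Lellis, L. Székelyhidi Jr., *The Euler equations as a differential inclusion*, Ann. of Math. (2009).

[GN] K. T. Gkikas, P.-T. Nguyen, *On the existence of weak solutions of semilinear elliptic equations and systems with Hardy potentials*, J. Differential Equations (2019). Numbering as in arXiv:1609.06671.

[K1] S. Katayama, *Semilinear elliptic problems on the half space with a supercritical nonlinearity*, arXiv:2310.17001.

[K2] S. Katayama, *Supercritical Lane–Emden equation on a cone with an inhomogeneous Dirichlet boundary condition*, arXiv:2411.14686.

[KV] N. J. Kalton, I. E. Verbitsky, *Nonlinear equations and weighted norm inequalities*, Trans. Amer. Math. Soc. (1999).

[M] Y. Martel, *Uniqueness of weak extremal solutions of nonlinear elliptic problems*, Houston J. Math. (1997).

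[N] P.-T. Nguyen, *Semilinear elliptic equations with Hardy potential and subcritical source term*, arXiv preprint, October 2015.

[SZ] L. Song, W. Zou, *Boundary singularities for weak solutions of semilinear elliptic problems throughout the subcritical range*, arXiv:2611.19971.
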